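\documentclass[12pt,british,a4paper]{amsart}

\usepackage{babel,amssymb,stmaryrd,mathtools,paralist}

\numberwithin{equation}{section}
\setdefaultenum{\upshape (i)}{}{}{}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\kf}{\mathfrak k}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\af}{\mathfrak a}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cU}{\mathcal U}
\newcommand{\Un}{\mathrm U}
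\newcommand{\SU}{\mathrm{SU}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\symp}{{\sslash}}
\newcommand{\hkq}{{\sslash\mkern-6mu/}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Proj}{Proj}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\DeclarePairedDelimiter{\ip}{\langle}{\rangle}

\begin{document}

\title{Quiver embeddings for hyperk\"ahler quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We prove that the hyperk\"ahler quotient of a quaternionic vector
  space by an arbitrary compact Lie group, at any level, is a closed
  hyperk\"ahler subvariety of a Nakajima quiver variety.  The embedding
  is induced by a linear isometry.  It is holomorphic for every complex
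  structure, it is equivariant for the residual symmetries, and on the
  regular part it is isometric and totally geodesic.  The quiver is a
  finite piece of the McKay quiver of the group, and the lengths of its
  arrows are obtained from the box spline of the weights.  We deduce a
  corresponding theorem for K\"ahler quotients, and give quiver models
  for dense open parts of the universal hyperk\"ahler implosions for
  \( \Sp(n) \) and \( \Spin(2n+1) \).
\end{abstract}

\maketitle

\setcounter{section}{-1}

\section{Introduction}

Many explicit hyperk\"ahler spaces are quotients of spaces of quiver
representations by products of unitary groups.  Examples are the ALE
spaces \cite{Kr}, their generalisations by Nakajima \cite{Na} and the
nilpotent orbits of \( \SL(n,\C) \) \cite{KS}.  The universal
hyperk\"ahler implosion for \( \SU(n) \) is obtained by a variant of
this construction \cite{DKS1}.  In the last section of \cite{DKS2},
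Dancer, Kirwan and Swann propose to reach other compact groups \( K \)
from the unitary case.  One should choose representations of \( K \),
and then find the space attached to \( K \), with its twistor space,
inside the quiver spaces attached to those representations.

The implosion has since been constructed for every compact semisimple
group by Crooks and Mayrand \cite{CM}, and Odaka \cite{Od} has shown
that every symplectic singularity is a hyperk\"ahler cone.  Both
results produce metrics by analysis.  They leave open the question
behind the proposal of \cite{DKS2}: how much of the hyperk\"ahler
geometry associated to general compact groups is contained in that of
unitary quivers?  The aim of this paper is to answer this question for
quotients of vector spaces.  Our main result, Theorem~\ref{main}, may
be summarised as follows.

\medskip
\noindent\emph{Let \( K \) be any compact Lie group and \( V \) any
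quaternionic representation of \( K \).  Then every hyperk\"ahler
quotient \( V\hkq_\zeta K \) is a closed hyperk\"ahler subvariety of a
Nakajima quiver variety.  If \( K \) acts freely on the level set, then
the quotient is a closed, totally geodesic hyperk\"ahler submanifold of
the regular part of that variety.}
\medskip

Thus quiver varieties play the role among linear hyperk\"ahler
quotients that unitary groups play among compact groups.  The theorem
covers all hypertoric varieties, all finite quotients of flat space,
and more generally the Higgs branch of any gauge theory with
hypermultiplet matter, in each case with its exact metric.

It is not enough to choose an inclusion of \( K \) in a unitary group,
because the moment map equations for the larger group are stronger than
those for \( K \).  Nor is there any room for approximation, since
hyperk\"ahler submanifolds are totally geodesic.  What we need is a
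quiver for which \emph{all} the moment map equations follow from those
for \( K \).

Such quivers were known in special cases.  For a finite group one can
use the McKay quiver and the regular representation, as was done by
Kronheimer \cite{Kr} and, in higher dimensions, by Sardo Infirri
\cite{SI}.  For orthogonal and symplectic groups acting on their
defining representations one can use an involution, as in \cite{KS}.
Algebraic embeddings in quiver moduli are available for toric varieties
and orbifolds \cite{CS,Ab} and for moduli of sheaves \cite{AK}, but
they do not concern metrics.  We know of no earlier general result even
for tori, where the quiver varieties of the same kind form the special
class of hypertoric varieties that come from graphs \cite{HS}.

When \( K \) is infinite its McKay quiver is infinite, and truncating
it destroys the moment map equations at the boundary.  We restore them
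by giving the arrows different lengths.  The lengths are encoded by a
matrix-valued function \( w \) on \( K \), which must be of positive
type and such that \( w(g)(g-1) \) lies in the complexified Lie algebra.  For a
torus this condition is the differentiation formula for box splines.
For a unitary group we extend the solution from the maximal torus, and
make it positive by multiplying by a large irreducible character.  The
general case follows by realising \( K \) as a stabiliser.  Our
vertices are indexed by the lattice points of a zonotope, as are the
generators of derived categories in \cite{SV,HLS,MW}.  The idea of
obtaining positivity by multiplying by characters is familiar from the
work of Handelman \cite{Ha}.

The paper is arranged as follows.  In \S\ref{sec:hk} we fix our
conventions for hyperk\"ahler quotients and quivers, and in
\S\ref{sec:box} we collect the facts we need about box splines.  In
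\S\ref{sec:towards} we state the main theorem and explain how a
function \( w \) determines a map to a quiver variety.  The function is
constructed for unitary groups in \S\ref{sec:unitary} and for all
compact groups in \S\ref{sec:general}.  In \S\ref{sec:emb} we prove
that, after enlarging the quiver, the map is an embedding which
preserves regular parts.  Examples and consequences are given in
\S\ref{sec:examples}.  In \S\ref{sec:implosion} we return to
implosions.  There our results are partial: we treat \( \SU(n) \), and
dense open subsets for \( \Sp(n) \) and \( \Spin(2n+1) \), but not the
remaining simple groups.

\section{Hyperk\"ahler quotients and quivers}
\label{sec:hk}

We begin by reviewing linear hyperk\"ahler quotients; see \cite{HKLR,DS}
for background.  Throughout, \( K \) is a compact Lie group, not
necessarily connected, and \( G \) is its complexification.  Their Lie
algebras are \( \kf \) and \( \g \).  Representations are
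finite-dimensional, and a \emph{cocharacter} of \( K \) is a
homomorphism \( \Un(1)\to K \), extended holomorphically to \( \C^* \).

A \emph{quaternionic representation} is an orthogonal representation
\( V \) of \( K \) with invariant orthogonal complex structures
\( \mathsf I,\mathsf J,\mathsf K \) which satisfy the quaternion
relations.  These generate an action of \( \Sp(1) \) commuting with
\( K \).  Let \( \mu_K\colon V\to\kf^*\otimes\R^3 \) be the moment map
vanishing at the origin.  A \emph{level} is a \( K \)-invariant element
\( \zeta \) of \( \kf^*\otimes\R^3 \), and we write
\begin{equation*}
  V\hkq_\zeta K=\mu_K^{-1}(\zeta)/K .
\end{equation*}
The points with trivial stabiliser form the \emph{regular part}, which
is a hyperk\"ahler manifold.  Its tangent space at \( [v] \) is
identified with the orthogonal complement \( \cH_v \) of the
quaternionic span of \( \kf v \).  Since \( \ker (d\mu_K)_v \) is the
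orthogonal complement of
\( \mathsf I\kf v+\mathsf J\kf v+\mathsf K\kf v \), we have
\begin{equation}
  \label{horizontal}
  \cH_v=\text{the largest quaternionic subspace of }\ker(d\mu_K)_v .
\end{equation}

Let \( N \) be a unitary representation, with inner product linear in
the first variable.  We write points of \( T^*N=N\oplus N^* \) as pairs
\( (x,x') \) of vectors in \( N \), where \( x' \) stands for the
covector \( \ip{\,\cdot\,,x'} \).  Then
\( \mathsf I(x,x')=(ix,-ix') \) and \( \mathsf J(x,x')=(-x',x) \), and
up to normalisation the moment map has components
\begin{equation}
  \label{moment}
  \mu_\C(x,x')(\xi)=\ip{\xi x,x'},\qquad
  \mu_\R(x,x')(\xi)=\tfrac i2\bigl(\ip{\xi x,x}-\ip{\xi x',x'}\bigr).
\end{equation}
A complex linear isometry \( N\to N' \), applied to both \( x \) and
\( x' \), gives a quaternionic linear isometry \( T^*N\to T^*N' \).
Any quaternionic representation \( V \) is a subrepresentation of
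\( T^*N \) for \( N=(V,\mathsf I) \), by means of the isometry
\begin{equation}
  \label{double}
  v\mapsto (v,-\mathsf Jv)/\sqrt2 .
\end{equation}

Now consider a finite quiver, with loops and multiple arrows allowed,
and with a Hermitian vector space \( W_\lambda \) at each vertex
\( \lambda \).  Put
\begin{equation*}
  W=\bigoplus_\lambda W_\lambda,\qquad H=\prod_\lambda\Un(W_\lambda),\qquad
  R=\bigoplus_{e\colon\lambda\to\tau}\Hom(W_\lambda,W_\tau),
\end{equation*}
and give \( R \) the Hilbert--Schmidt inner product.  An element
\( y \) of \( \h_\C=\bigoplus\End W_\lambda \) acts on \( R \) by
\( A\mapsto yA-Ay \).  A point \( (A,A') \) of \( M=T^*R \) is a
representation of the doubled quiver, with maps \( A_e \) and
\( (A'_e)^* \).  The spaces \( M\hkq_{\zeta'}H \) are the
\emph{Nakajima quiver varieties} \cite{Na}.  The scalars in \( H \) act
trivially, so here the regular part means the set of points whose
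stabiliser consists of scalars.

We shall need the following form of the Kempf--Ness theorem \cite{KN}.
Call a level \( \zeta=(\zeta_\R,\zeta_\C) \) \emph{adapted} if
\( \zeta_\R \) vanishes on the generator of every cocharacter on which
\( \zeta_\C \) vanishes.  There are only countably many conjugacy
classes of cocharacters, so any level can be made adapted by a rotation
of \( \R^3 \).

\begin{lemma}
  \label{KN}
  Let \( \zeta \) be adapted, and let \( v\in T^*N \) satisfy
  \( \mu_K(v)=\zeta \).  Then the orbit \( Gv \) is closed and meets
  \( \mu_K^{-1}(\zeta) \) in \( Kv \).  If \( v \) has trivial
  stabiliser in \( K \), then it has trivial stabiliser in \( G \).
\end{lemma}

\begin{proof}
  If \( Gv \) is not closed then, by the Hilbert--Mumford criterion
  \cite{Ke}, there is a one-parameter subgroup \( \nu \) such that
  \( \lim_{s\to0}\nu(s)v \) exists and is not in \( Gv \).  After
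  conjugating by an element of its parabolic subgroup, we may take
  \( \nu \) to be a cocharacter of \( K \).  The weight components
  \( v_j \) vanish for \( j<0 \), so \( \mu_\C(v) \) vanishes on the
  generator of \( \nu \) by \eqref{moment}.  Hence so does
  \( \mu_\R(v) \), which says that \( \sum j\norm{v_j}^2=0 \).  Thus
  \( \nu \) fixes \( v \), a contradiction.

  Suppose that \( g=k\exp(i\xi) \), with \( k\in K \) and
  \( \xi\in\kf \), and that \( \mu_K(gv)=\zeta \).  The function
  \( t\mapsto\mu_\R(\exp(it\xi)v)(\xi) \) takes equal values at \( 0 \)
  and \( 1 \), and is strictly monotone unless \( \xi v=0 \).  So
  \( \xi v=0 \) and \( gv=kv \), which gives the other assertions.
\end{proof}

\section{Box splines}
\label{sec:box}

The material in this section is essentially standard; see \cite{BHR}.
Let \( \cA\subset\Z^n \) be a finite set of non-zero vectors spanning
\( \R^n \), and let \( a_1,\dots,a_m \) be a list in which each element
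of \( \cA \) appears three times.  The \emph{box spline} \( B \) is the
density of the image of Lebesgue measure under
\begin{equation*}
  [0,1]^m\to\R^n,\qquad (s_1,\dots,s_m)\mapsto\sum s_ia_i .
\end{equation*}
It is supported on the zonotope \( Z=\sum[0,a_i] \).  For
\( a\in\cA \) let \( B_a \) and \( Z_a \) be defined in the same way,
with one copy of \( a \) removed from the list.  Let \( \Omega \) be
the set of lattice points in the interior of \( Z \).

\begin{lemma}
  \label{box}
  Let \( a\in\cA \).
  \begin{enumerate}
  \item \( B_a \) is continuous, \( B \) is \( C^1 \), and
    \( \partial_aB(y)=B_a(y)-B_a(y-a) \).
  \item \( \sum_{\kappa\in\Z^n}B_a(\kappa)=1 \).
  \item For \( \kappa\in\Z^n \) we have \( B_a(\kappa)\geqslant0 \),
    with strict inequality exactly when \( \kappa \) and \( \kappa+a \)
    both lie in \( \Omega \).
  \item If \( \kappa\in\Omega \) then \( \kappa+a \) or \( \kappa-a \)
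    lies in \( \Omega \).
  \end{enumerate}
\end{lemma}

\begin{proof}
  The list defining \( B_a \) contains two copies of a basis, and a
  convolution of two bounded compactly supported functions is
  continuous.  Hence \( B_a \) is continuous, and (i) follows from
  \( B(y)=\int_0^1B_a(y-sa)\,ds \).  For (ii), the periodisation of
  \( B_a \) is the density of the image of Haar measure under a
  surjective homomorphism \( (\R/\Z)^{m-1}\to\R^n/\Z^n \), so it is
  identically \( 1 \).

  The interior of a zonotope is the image of the open cube.  Therefore
  \( B_a \), whose values are volumes of slices of the cube, is
  positive precisely on the interior of \( Z_a \).  As
  \( Z=Z_a+[0,a] \), comparison of support functions shows that \( y \)
  is interior to \( Z_a \) if and only if \( y \) and \( y+a \) are
  interior to \( Z \).  This proves (iii).  Finally write
  \( \kappa=\sum s_ia_i \) with \( 0<s_i<1 \).  The three copies of
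  \( a \) have total coefficient in \( (0,3) \), and we can either add
  or subtract \( 1 \) without leaving this interval.
\end{proof}

For \( t \) in the torus \( T=(\C^*)^n \) define Laurent polynomials
\begin{equation*}
  w_a(t)=\sum_\kappa B_a(\kappa)t^\kappa,\qquad
  \xi(t)=-\sum_\kappa\nabla B(\kappa)t^\kappa\in\C^n .
\end{equation*}
Parts (i) and (ii) of the lemma become
\begin{equation}
  \label{abelian}
  w_a(t)(t^a-1)=a\cdot\xi(t),\qquad w_a(1)=1 .
\end{equation}
By the \emph{degree} of a Laurent polynomial in one variable we mean
its largest exponent.  For \( \nu\in\Z^n \) we have
\begin{equation}
  \label{degree}
  \deg w_a(s^{\nu_1},\dots,s^{\nu_n})
  =\max_{\kappa\in\Omega}(\nu\cdot\kappa)-\max(\nu\cdot a,0).
\end{equation}
Indeed by (iii) the degree is the maximum of \( \nu\cdot\kappa \) over
the pairs \( \{\kappa,\kappa+a\}\subset\Omega \), and by (iv) a point
of \( \Omega \) at which \( \nu \) is greatest belongs to such a pair.

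\section{Towards an embedding in a quiver variety}
\label{sec:towards}

The following theorem will be proved in \S\ref{sec:emb}.

\begin{theorem}
  \label{main}
  Let \( V \) be a quaternionic representation of a compact Lie group
  \( K \).  There exist a quiver with \( M \) and \( H \) as in
  \S\ref{sec:hk}, a homomorphism \( \rho\colon K\to H \), a
  \( \rho \)-equivariant quaternionic linear isometry
  \( X\colon V\to M \) and a linear map \( L\colon\h\to\kf \) such that
  \begin{equation}
    \label{compatible}
    \mu_H\circ X=L^*\circ\mu_K ,
  \end{equation}
  and such that for every level \( \zeta \) the following hold.
  \begin{enumerate}
  \item \( \zeta'=L^*\zeta \) is a level for \( H \), and the induced
    map
    \begin{equation*}
      \bar X\colon V\hkq_\zeta K\to M\hkq_{\zeta'}H
    \end{equation*}
    is a homeomorphism onto a closed subset.
  \item For each complex structure,
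    \( X^*\colon\C[M]^{H_\C}\to\C[V]^G \) is surjective.  Hence
    \( \mu_{K,\C}^{-1}(\zeta_\C)\symp G \) is a closed subscheme of
    \( \mu_{H,\C}^{-1}(\zeta'_\C)\symp H_\C \).
  \item \( \bar X \) takes the regular part into the regular part, and
    is there a triholomorphic isometric embedding with totally geodesic
    image.
  \item The group of quaternionic linear isometries of \( V \) which
    commute with \( K \) acts on \( M \), by unitary transformations of
    the spaces spanned by parallel arrows.  The map \( X \) is
    equivariant for this group and for \( \Sp(1) \).
  \end{enumerate}
\end{theorem}

In this section we reduce the identity \eqref{compatible} to the
existence of a certain function on \( G \).  Let \( N \) be a non-zero
faithful unitary representation of \( K \), and regard \( G \) and
\( \g \) as subsets of \( \End N \).  Write \( W_\lambda \) for the
irreducible unitary representations of \( K \) and \( \chi_\lambda \)
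for their characters.

Let \( w\colon G\to\End N \) be a regular map which is equivariant for
conjugation.  By the Peter--Weyl theorem it has a unique finite
expansion in partial traces
\begin{equation}
  \label{PW}
  w(g)=\sum_\lambda\tr_{W_\lambda}\bigl(P_\lambda(1\otimes g)\bigr),
  \qquad P_\lambda\in\End_K(N\otimes W_\lambda).
\end{equation}
We call \( w \) \emph{positive} if each \( P_\lambda \) is Hermitian
and positive semi-definite.  Suppose that
\( w(g)=\tr_E(P(1\otimes g)) \) for some unitary representation \( E \)
and some \( P\in\End_K(N\otimes E) \).  Then
\begin{equation}
  \label{collect}
  P_\lambda=\sum_j(1\otimes\iota_j)^*P(1\otimes\iota_j),
\end{equation}
where the \( \iota_j\colon W_\lambda\to E \) are equivariant isometries
which decompose the isotypic component orthogonally.  In particular
\( w \) is positive if \( P\geqslant0 \).

\begin{definition}
  \label{admissible}
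  A positive function \( w \) is \emph{admissible} if
  \begin{enumerate}[\upshape (a)]
  \item \( w(1)=1 \);
  \item \( w(g)(g-1)\in\g \) for all \( g\in G \);
  \item for each cocharacter \( \nu \) of \( K \) there is an integer
    \( d(\nu) \) such that
    \begin{equation*}
      \deg_s\ip{w(\nu(s))x,x}=d(\nu)-\max(j,0)
    \end{equation*}
    whenever \( x\in N \) is a non-zero vector of weight \( j \) for
    \( \nu \).
  \end{enumerate}
\end{definition}

Condition (c) is needed only for Theorem~\ref{main}(iii).

We attach a quiver to a positive function \( w \).  Decompose the image
of \( P_\lambda \) as
\( \im P_\lambda=\bigoplus_\tau A_{\lambda\tau}\otimes W_\tau \).  Draw
one arrow from \( \lambda \) to \( \tau \) for each member of an
orthonormal basis of \( A_{\lambda\tau} \), and take as vertices the
ends of these arrows.  Then
\( R=\bigoplus_\lambda\Hom(W_\lambda,\im P_\lambda) \), and we define
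\( X\colon N\to R \) by
\begin{equation*}
  X(x)u=P_\lambda^{1/2}(x\otimes u)\qquad(u\in W_\lambda).
\end{equation*}
We write \( X_e(x) \) for the component of \( X(x) \) at the arrow
\( e \), and use the same letters for the induced map
\( T^*N\to M \) and its components.  The action \( g\mapsto g_W \) of
\( K \) on \( W \) defines \( \rho \).  By construction
\begin{equation}
  \label{basic}
  g_WX(x)=X(gx)g_W,\qquad \ip{w(g)x,x'}=\ip{X(x)g_W,X(x')}.
\end{equation}

\begin{remark}
  \label{arrows}
  The maps \( x\otimes u\mapsto X_e(x)u \), for the arrows \( e \) from
  \( \lambda \) to \( \tau \), span the space of equivariant maps
  \( N\otimes W_\lambda\to W_\tau \) which vanish on
  \( \ker P_\lambda \).  Note also that \( \tr(w(g)(1+g)) \) is a
  non-negative combination of characters, in which \( \chi_\lambda \)
  occurs exactly when \( \lambda \) is a vertex.
\end{remark}

\begin{proposition}
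  \label{criterion}
  If \( w \) is positive and satisfies (a) and (b), then \( X \) is a
  \( \rho \)-equivariant isometry, and \eqref{compatible} holds on
  \( T^*N \) for a \( K \)-equivariant linear map
  \( L\colon\h\to\kf \).  Moreover \( L^* \) takes levels to levels.
\end{proposition}

\begin{proof}
  The first assertion follows from \eqref{basic} and (a).  For
  \( y\in\h_\C \) define \( L(y)\in\End N \) by
  \begin{equation*}
    \ip{L(y)x,x'}=\ip{yX(x)-X(x)y,\,X(x')}.
  \end{equation*}
  We may take \( y=g_W \), regarded now as an element of the Lie
  algebra \( \h_\C=\bigoplus\End W_\lambda \).  Then \eqref{basic}
  gives
  \begin{equation*}
    \ip{L(g_W)x,x'}=\ip{X(gx-x)g_W,X(x')}=\ip{w(g)(g-1)x,x'},
  \end{equation*}
  so \( L(g_W)\in\g \) by (b).  The \( W_\lambda \) are irreducible and
  pairwise non-isomorphic, so the elements \( g_W \) span \( \h_\C \).
  Hence \( L(\h_\C)\subset\g \).  If \( y\in\h \) then \( L(y) \) is
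  skew-Hermitian, and so lies in \( \kf \).  Now \eqref{compatible} is
  immediate from \eqref{moment}.  Finally \( L \) is
  \( K \)-equivariant, so \( L^*\zeta \) is \( K \)-invariant, and by
  Schur's lemma its components are scalar on each \( W_\lambda \).
\end{proof}

\section{The unitary group}
\label{sec:unitary}

In this section \( K=\Un(n) \) and \( G=\GL(n,\C) \), with diagonal
torus \( T \).  Irreducible representations are labelled by their
highest weights, and \( v_\lambda\in W_\lambda \) is a unit highest
weight vector.  We shall prove the following.

\begin{proposition}
  \label{unitary}
  Suppose that \( N \) contains the standard representation
  \( \C^n \), and that the coordinates of each weight of \( N \) have
  positive sum.  Then \( N \) has an admissible function.
\end{proposition}

We apply \S\ref{sec:box} to the set \( \cA \) of weights of \( N \).
This set is invariant under the symmetric group \( S_n \), and hence so
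are \( B \), \( Z \) and \( \Omega \).

\begin{lemma}
  \label{extend}
  There is an equivariant regular map \( w^0\colon G\to\End N \) which
  satisfies (a) and (b), and such that for \( t\in T \) the operator
  \( w^0(t) \) acts on the weight space \( N_a \) as the scalar
  \( w_a(t) \).
\end{lemma}

\begin{proof}
  The map \( \xi\colon T\to\C^n \) is \( S_n \)-equivariant.  Its first
  component is symmetric in \( t_2,\dots,t_n \), and is therefore a
  polynomial in \( t_1 \) whose coefficients \( c_k \) are symmetric
  Laurent polynomials.  Regarding the \( c_k \) as class functions, we
  extend \( \xi \) to the equivariant map \( \xi(g)=\sum c_k(g)g^k \)
  from \( G \) to \( \mathfrak{gl}(n,\C) \).  With subscripts denoting
  the actions on \( N \), set
  \begin{equation*}
    w^0(g)=\xi(g)_N\,(g_N-1)^{-1}.
  \end{equation*}
  By our hypothesis on the weights, \( \det(g_N-1) \) is non-zero when
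  \( g \) is the scalar matrix \( 2 \).  So \( w^0 \) is an equivariant
  rational map, and by \eqref{abelian} it has the required values at a
  general point of \( T \).

  The pull-back of \( w^0 \) under \( (h,t)\mapsto hth^{-1} \) is thus
  regular on \( G\times T \).  It follows that \( w^0 \) has no pole
  along any divisor containing a matrix with distinct eigenvalues.  The
  matrices with a repeated eigenvalue form an irreducible hypersurface
  (empty if \( n=1 \)).  This contains the scalar matrix \( 2 \), at
  which \( w^0 \) is regular.  Hence \( w^0 \) has no poles, and the
  remaining assertions follow from \eqref{abelian}.
\end{proof}

There is no reason for \( w^0 \) to be positive.  However its
coefficients in \eqref{PW} are Hermitian, because the identity
\( w^0(g^{-1})=w^0(g)^* \) holds on \( T\cap K \) and hence on \( K \).
The next two lemmas will allow us to control the coefficients after
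multiplying by a character.

\begin{lemma}
  \label{support}
  Let \( f \) be an equivariant regular map from \( G \) to a
  \( G \)-module.  Suppose that all the exponents of \( f|_T \) lie in
  an \( S_n \)-invariant convex set \( C \).  Then \( f \) involves the
  matrix coefficients of \( W_\sigma \) only for \( \sigma\in C \).
\end{lemma}

\begin{proof}
  Consider the convex hull of the weights of all the representations
  involved.  It is enough to show that each dominant extreme point
  \( \sigma \) lies in \( C \).  Such a point is the highest weight of
  one of these representations, and is not a weight of any other.  The
  \( \sigma \)-component of \( f \) has the form
  \( g\mapsto\Phi(g_{W_\sigma}) \), where \( \Phi \) is a non-zero
  equivariant linear map on \( \End W_\sigma \).  The coefficient of
  \( t^\sigma \) in \( f|_T \) is \( \Phi(p) \), where \( p \) is the
  orthogonal projection onto \( \C v_\sigma \).  Now \( p \) is the
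  tensor product of a highest and a lowest weight vector, so it
  generates \( W_\sigma\otimes W_\sigma^* \).  Thus \( \Phi(p)\neq0 \)
  and \( \sigma\in C \).
\end{proof}

Put \( \delta=(n-1,\dots,1,0) \).

\begin{lemma}
  \label{highest}
  Fix a unitary representation \( E \) and
  \( \kappa,\kappa_0\in\Z^n \), and let \( \lambda=r\delta+\kappa_0 \)
  for a large integer \( r \).  Then \( W_{\lambda+\kappa} \) has
  multiplicity \( \dim E_\kappa \) in \( E\otimes W_\lambda \).  Every
  unit highest weight vector \( y \) of weight \( \lambda+\kappa \) in
  \( E\otimes W_\lambda \) satisfies
  \begin{equation*}
    y=e\otimes v_\lambda+O(r^{-1/2})
  \end{equation*}
  for some \( e\in E_\kappa \), where the constant is independent of
  \( y \).
\end{lemma}

\begin{proof}
  The multiplicity is given by the Weyl character formula.  Write
  \( y=\sum y_\beta \) with
  \( y_\beta\in E\otimes(W_\lambda)_{\lambda-\beta} \).  Here \( \beta \)
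  is a sum of positive roots, and lies in a finite set independent of
  \( r \).  Let \( \epsilon_{ij} \) be the elementary matrices and
  \( \varrho \) half the sum of the positive roots.  The Casimir
  operator shows that
  \( 2\sum_{i<j}\epsilon_{ij}^*\epsilon_{ij} \) acts on
  \( (W_\lambda)_{\lambda-\beta} \) as the scalar
  \( 2(\lambda+\varrho)\cdot\beta-\beta\cdot\beta \).  For
  \( \beta\neq0 \) this is at least \( 2r-O(1) \).  On the other hand
  \( (1\otimes\epsilon_{ij})y=-(\epsilon_{ij}\otimes1)y \) is bounded
  for \( i<j \).  Hence
  \( \sum_{\beta\neq0}\norm{y_\beta}^2=O(1/r) \).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{unitary}]
  Let \( \Lambda=r\delta \).  We claim that
  \( w=\chi_\Lambda w^0/\dim W_\Lambda \) is admissible for large
  \( r \).  Conditions (a) and (b) are inherited from \( w^0 \).  For
  (c) we may conjugate \( \nu \) into \( T \), and the condition then
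  follows from \eqref{degree}, since the \( w_a \) have non-negative
  coefficients.  It remains to prove positivity.

  Let \( P_\lambda \) be the coefficients of \( \chi_\Lambda w^0 \), and
  let \( P_{\lambda\tau} \) be the restriction of \( P_\lambda \) to the
  \( W_\tau \)-isotypic component of \( N\otimes W_\lambda \).  We first
  show that \( P_{\lambda\tau}=0 \) unless
  \begin{equation}
    \label{window}
    \lambda=\Lambda+\kappa,\quad\tau=\lambda+a,\qquad
    \text{where } a\in\cA \text{ and } \kappa,\,\kappa+a\in\Omega .
  \end{equation}
  By Lemma~\ref{box}(iii), the restrictions to \( T \) of both
  \( w^0(g) \) and \( w^0(g)g \) have all their exponents in
  \( \Omega \).  Apply Lemma~\ref{support} with \( C \) the interior of
  \( Z \).  We find that these two functions involve only
  representations all of whose weights lie in \( \Omega \).  Therefore
  \( w(g) \) and \( w(g)g \) involve only representations with highest
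  weight in \( \Lambda+\Omega \).

  The contribution \( w_{\lambda\tau}(g) \) of \( P_{\lambda\tau} \) to
  \eqref{PW} is a matrix coefficient of \( W_\lambda \), while
  \( w_{\lambda\tau}(g)g=\tr_{W_\lambda}(P_{\lambda\tau}(g\otimes g)) \)
  is a matrix coefficient of \( W_\tau \).  So \( P_\lambda=0 \) if
  \( \lambda\notin\Lambda+\Omega \).  If \( \tau\notin\Lambda+\Omega \)
  then \( \sum_\lambda w_{\lambda\tau}=0 \), and each
  \( P_{\lambda\tau} \) vanishes by the uniqueness of \eqref{PW}.
  Since \( \tau-\lambda \) must be a weight of \( N \), this proves
  \eqref{window}.

  Now fix one of the finitely many pairs \( (\kappa,a) \) in
  \eqref{window}.  Write \( w^0(g)=\tr_E(P^0(1\otimes g)) \), where
  \( P^0 \) is Hermitian, and \( E \) and \( P^0 \) are independent of
  \( r \).  By \eqref{collect},
  \begin{equation*}
    P_\lambda=\sum_j(1\otimes\iota_j)^*(P^0\otimes1)(1\otimes\iota_j)
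  \end{equation*}
  for isometries \( \iota_j\colon W_\lambda\to E\otimes W_\Lambda \) with
  orthogonal images.  By Lemma~\ref{highest} there are
  \( \dim E_\kappa \) of these, and
  \( \iota_jv_\lambda=e_j\otimes v_\Lambda+O(r^{-1/2}) \).  The
  \( e_j \) are orthonormal up to an error of the same size, so we may
  take them to be an orthonormal basis of \( E_\kappa \).  Similarly any
  unit highest weight vector \( y \) of weight \( \tau \) in
  \( N\otimes W_\lambda \) is \( x\otimes v_\lambda+O(r^{-1/2}) \) for a
  unit vector \( x\in N_a \).  Hence
  \begin{equation*}
    \ip{P_\lambda y,y}
    =\sum_j\ip{P^0(x\otimes e_j),x\otimes e_j}+O(r^{-1/2}).
  \end{equation*}
  The sum on the right is the coefficient of \( t^\kappa \) in
  \( \ip{w^0(t)x,x}=w_a(t) \).  This is \( B_a(\kappa) \), which is
  strictly positive by Lemma~\ref{box}(iii).  So for large \( r \) the
  Hermitian equivariant operator \( P_{\lambda\tau} \) is positive
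  definite on highest weight vectors, and therefore positive definite.
\end{proof}

\section{General compact groups}
\label{sec:general}

We now return to an arbitrary compact Lie group \( K \).

\begin{proposition}
  \label{exists}
  Every non-zero faithful unitary representation \( N \) of \( K \) has
  an admissible function, whose values commute with the group \( F \)
  of \( K \)-equivariant unitary transformations of \( N \).
\end{proposition}

\begin{proof}
  Embed \( K \) in some \( \SU(n) \).  The variety \( \SL(n,\C)/G \) is
  affine because \( G \) is reductive.  So there is an
  \( \SL(n,\C) \)-module containing a vector \( x_1 \) with stabiliser
  \( G \).  Enlarge this module so that its restriction to \( K \)
  contains \( N \).  Extend each irreducible summand to a representation
  of \( \GL(n,\C) \) on which the centre has positive weight, and then
  add the standard and determinant representations.  The result is a
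  representation \( \tilde N \) of \( \Un(n) \) which satisfies the
  hypotheses of Proposition~\ref{unitary}, and we may assume that the
  inclusion \( N\subset\tilde N \) is isometric.  Let \( x_0 \) be the
  sum of \( x_1 \) and a non-zero vector in the determinant line.  Then
  \( G \) fixes \( x_0 \), and the annihilator of \( x_0 \) in
  \( \mathfrak{gl}(n,\C) \) is \( \g \).

  Let \( \tilde w \) be admissible for \( \Un(n) \) and \( \tilde N \).
  If \( g\in G \), then the element \( \tilde w(g)(g-1) \) of
  \( \mathfrak{gl}(n,\C) \) annihilates \( x_0 \), and so lies in
  \( \g \).  Let \( p \) be the orthogonal projection onto \( N \), and
  put \( w(g)=p\,\tilde w(g)|_N \) for \( g\in G \).  This satisfies
  (b), since \( G \) and \( \g \) preserve \( N \).  It inherits (a) and
  (c), and it is positive by \eqref{collect}.

  Finally replace \( w \) by the average of \( fwf^{-1} \) over
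  \( f\in F \).  This preserves positivity, (a) and (b).  It also
  preserves (c), because the Laurent polynomials appearing there have
  non-negative coefficients by \eqref{basic}.
\end{proof}

The quiver obtained in this way may be too small to give an embedding.
We can enlarge it by passing from \( w \) to
\begin{equation*}
  w^U=\chi_Uw/\dim U,
\end{equation*}
where \( U \) is a non-zero unitary representation.  The objects
attached to \( w^U \) will carry a superscript \( U \).

\begin{lemma}
  \label{enlarge}
  Let \( w \) be admissible.
  \begin{enumerate}
  \item \( w^U \) is admissible, and its vertices are the irreducible
    constituents of \( W\otimes U \).
  \item Given a finite set \( S \) of irreducible representations, we
    can choose \( U \) so that \( P^U_\lambda \) is invertible for all
    \( \lambda\in S \).
  \item If \( P_\lambda \) is invertible and \( U \) contains the
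    trivial representation, then \( P^U_\lambda \) is invertible.
  \item Let \( v\in T^*N \), and let \( y=(y_\lambda) \) be an
    endomorphism of the doubled quiver representation \( X^U(v) \).  Let
    \( y \) act on \( W\otimes U \) through the isotypic decomposition.
    Then \( y \) commutes with \( X_e(v)\otimes1 \) for every arrow
    \( e \) of the doubled quiver of \( w \).
  \end{enumerate}
\end{lemma}

\begin{proof}
  Let \( P=\bigoplus P_\lambda \), acting on \( N\otimes W \).  By
  \eqref{collect},
  \begin{equation}
    \label{PU}
    (\dim U)\,P^U_\lambda
    =\sum_j(1\otimes\iota_j)^*(P\otimes1)(1\otimes\iota_j),
    \qquad\iota_j\colon W_\lambda\to W\otimes U .
  \end{equation}
  Together with Remark~\ref{arrows}, this gives (i) and (iii).  For
  (ii), take \( U=W^*\otimes\bigoplus_{\lambda\in S}W_\lambda \).  We may
  choose \( \iota_1 \) to be the tensor product with the normalised
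  identity element of \( W\otimes W^* \).  Its contribution to
  \eqref{PU} is \( (\tr_WP\otimes1)/\dim W \), which is positive
  definite because \( \tr_WP=w(1)=1 \).

  For (iv), decompose \( X_e(x)\otimes1 \) into blocks between the
  irreducible summands of \( W\otimes U \).  A block from
  \( \iota_j(W_\lambda) \) to a copy of \( W_\tau \) is given by an
  equivariant map \( N\otimes W_\lambda\to W_\tau \) which factors
  through \( (P^{1/2}\otimes1)(1\otimes\iota_j) \).  By \eqref{PU} this
  map vanishes on \( \ker P^U_\lambda \).  So by Remark~\ref{arrows} the
  block is a linear combination of the maps \( X^U_{e'}(x) \) for the
  arrows \( e' \) from \( \lambda \) to \( \tau \), with coefficients
  independent of \( x \).  Taking adjoints deals with the reversed
  arrows, and (iv) follows.
\end{proof}

\section{Embeddings}
\label{sec:emb}

In this section we prove Theorem~\ref{main}.  We first take
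\( V=T^*N \) with \( N \) non-zero and faithful, and we use the complex
structure \( \mathsf I \), so that \( V=N\oplus N^* \) as a
\( G \)-module.

Choose \( D\geqslant1 \) such that \( \C[V]^G \) is generated in degrees
at most \( D \).  Let \( S \) be the set of irreducible constituents of
\( V^{\otimes k} \) for \( 0\leqslant k\leqslant D \).  Call an
admissible function \emph{ample} if \( P_\lambda \) is invertible for
all \( \lambda\in S \).  By Proposition~\ref{exists} and
Lemma~\ref{enlarge}(ii) there is an ample function which commutes with
\( F \).

\begin{lemma}
  \label{invariants}
  If \( w \) is ample, then \( X^*\colon\C[M]^{H_\C}\to\C[V]^G \) is
  surjective.
\end{lemma}

\begin{proof}
  Let \( \lambda,\tau\in S \).  By Remark~\ref{arrows}, applied at both
  vertices, the arrows from \( \lambda \) to \( \tau \) in the doubled
  quiver span \( \Hom_G(V\otimes W_\lambda,W_\tau) \).  It follows by
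  induction on \( k\leqslant D \) that \( \Hom_G(V^{\otimes k},W_\tau) \)
  is spanned by the paths of length \( k \) from the trivial
  representation to \( \tau \).  Taking \( \tau \) to be trivial, we see
  that every homogeneous invariant of degree at most \( D \) is a linear
  combination of compositions along closed paths at a one-dimensional
  vertex.  These compositions are \( H_\C \)-invariant functions on
  \( M \).
\end{proof}

We next consider stabilisers.  Let \( V^s \) be the set of points of
\( V \) with closed \( G \)-orbit and trivial stabiliser in \( G \).

\begin{proposition}
  \label{simple}
  Let \( w \) be ample, and let \( U=W^{\otimes(k-1)} \) with \( k \)
  sufficiently large.  Then \( w^U \) is ample, and for every
  \( v\in V^s \) the only endomorphisms of \( X^U(v) \) are the scalars.
\end{proposition}

\begin{proof}
  The trivial representation is a vertex, so \( w^U \) is ample by
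  Lemma~\ref{enlarge}(iii).  Let \( \cU\subset\C[G] \) be the space of
  matrix coefficients of \( W \), which we identify with the dual of
  \( \h_\C \).  It contains the constants and the matrix coefficients of
  \( N \) and \( N^* \), so it generates \( \C[G] \).  Let
  \( J(v)\subset\cU \) be the span of the entries of
  \begin{equation*}
    g\mapsto g_WX_e(v)-X_e(v)g_W ,
  \end{equation*}
  where \( e \) runs over the arrows of the doubled quiver.  The
  annihilator of \( J(v) \) in \( \h_\C \) is the endomorphism algebra of
  \( X(v) \).  In the same way the span \( \cU^k \) of \( k \)-fold
  products is dual to \( \h^U_\C \).  Lemma~\ref{enlarge}(iv) says that
  an endomorphism of \( X^U(v) \) annihilates \( \cU^{k-1}J(v) \).  It
  is therefore enough to find \( k \) such that
  \begin{equation}
    \label{corank}
    \cU^k=\C+\cU^{k-1}J(v)
  \end{equation}
  for all \( v\in V^s \).

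  Let \( \bar G=\Proj\bigoplus_k\cU^k \).  This is the closure of
  \( G \) in \( \PP(\h_\C) \), and \( G \) is the affine open subset on
  which the component at the trivial vertex is non-zero.  For
  \( v\in V^s \) let \( \Sigma\subset\bar G \) be the subscheme defined
  by the linear forms \( J(v) \).  We claim that \( \Sigma \) is the
  reduced point \( 1\in G \).  The arrows leaving the trivial vertex,
  and their reverses, give the equations \( gv=v \).  So
  \( \Sigma\cap G \) is contained in the stabiliser of \( v \), which is
  trivial as a scheme because we are in characteristic zero.

  Suppose that \( [y]\in\Sigma\setminus G \).  This point is the limit
  of a formal arc in \( G \).  By the Cartan--Iwahori decomposition
  \cite[Chapter~2, \S1]{MFK} we can write \( y=g_1p\,g_2 \) up to a
  scalar.  Here \( g_1,g_2\in G \), and \( p \) is the projection onto
  the space of largest weight in \( W \) for some non-trivial
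  cocharacter \( \nu \) of \( K \).  Write \( W[l] \) for the weight
  spaces of \( \nu \).  By Remark~\ref{arrows} and condition (c), the
  largest weight is \( d=d(\nu) \).  Since \( y \) is an endomorphism of
  \( X(v) \), its image is a subrepresentation.  Thus \( W[d] \) is a
  subrepresentation of \( X(v') \), where \( v'=g_1^{-1}v \).

  Let \( (x,x') \) be the component of \( v' \) of weight \( j<0 \).  As
  vectors in \( N \), \( x \) has weight \( j \) and \( x' \) has weight
  \( -j \).  The maps \( X_e(x) \) and \( X_e(x')^* \) take \( W[d] \) to
  \( W[d+j] \), so they must vanish on \( W[d] \).  On the other hand
  \eqref{basic} gives
  \begin{equation*}
    \ip{w(\nu(s))z,z}=\sum_ls^l\,\norm[\big]{X(z)|_{W[l]}}^2
    \qquad(z\in N).
  \end{equation*}
  If \( x\neq0 \), then (c) shows that \( X(x) \) is non-zero on
  \( W[d] \).  If \( x'\neq0 \), then (c) shows that \( X(x') \) is
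  non-zero on \( W[d+j] \), so that some \( X_e(x')^* \) is non-zero on
  \( W[d] \).  Hence \( v' \) has no components of negative weight.  But
  then \( \lim_{s\to0}\nu(s)v' \) is a point of the closed orbit
  \( Gv \) which is fixed by \( \nu \).  This contradiction proves the
  claim.

  It follows that \( \cU^k/\cU^{k-1}J(v) \) is one-dimensional for large
  \( k \).  As the elements of \( J(v) \) vanish at \( 1 \), this is
  equivalent to \eqref{corank}.  It remains to choose \( k \)
  independently of \( v \).  The set \( O_k \) of points of \( V \)
  satisfying \eqref{corank} is Zariski open, being defined by a lower
  bound on the rank of a matrix which depends linearly on \( v \).  If
  \( v\in O_k \), then
  \begin{equation*}
    \cU^{k+1}=\cU+\cU^kJ(v)\subset\cU^k+\cU^kJ(v)=\C+\cU^kJ(v),
  \end{equation*}
  so \( O_k\subset O_{k+1} \).  This increasing chain of open sets
  stabilises, and its union contains \( V^s \).
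\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
  Suppose first that \( V=T^*N \) as above.  Take an ample function
  commuting with \( F \), and replace it by the function \( w^U \) of
  Proposition~\ref{simple}.  Proposition~\ref{criterion} provides
  \( \rho \), \( X \) and \( L \), and shows that \( \bar X \) is
  defined.  Being quaternionic linear, \( X \) commutes with
  \( \Sp(1) \), which permutes the complex structures transitively.  So
  (ii) follows from Lemma~\ref{invariants}, and in proving (i) and (iii)
  we may assume that \( \zeta \) is adapted.

  If \( v,v'\in\mu_K^{-1}(\zeta) \) have \( H \)-conjugate images, then
  by (ii) no \( G \)-invariant polynomial separates them.  By
  Lemma~\ref{KN} their \( G \)-orbits are closed, hence equal, and
  \( v'\in Kv \).  Thus \( \bar X \) is injective.  It is continuous and
  preserves the norm, so it is proper.  This proves (i).

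  If \( v \) has trivial stabiliser in \( K \), then \( v\in V^s \) by
  Lemma~\ref{KN}.  By Proposition~\ref{simple} the stabiliser of
  \( X(v) \) in \( H \) consists of scalars, so \( \bar X[v] \) is a
  regular point.  By \eqref{compatible}, \( X(\cH_v) \) is a quaternionic
  subspace of \( \ker(d\mu_H)_{X(v)} \).  By \eqref{horizontal} it lies
  in \( \cH_{X(v)} \).  Hence the derivative of \( \bar X \) is the
  restriction of \( X \) to \( \cH_v \), which is a quaternionic linear
  isometry.  Quaternionic submanifolds of hyperk\"ahler manifolds are
  totally geodesic \cite{Gr}, and (iii) follows.

  The operators \( P_\lambda \) commute with \( F \).  So \( F \) acts
  unitarily on the spaces \( A_{\lambda\tau} \), and \( X \) is
  \( F \)-equivariant.

  For a general \( V \), let \( N \) be the sum of \( (V,\mathsf I) \)
  and a non-zero faithful representation.  Embed \( V \) in \( T^*N \)
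  by \eqref{double}, and restrict \( X \) to \( V \).  The moment map
  restricts to the moment map, and \( \C[T^*N]^G\to\C[V]^G \) is
  surjective because \( G \) is reductive.  So (i), (ii) and (iii) are
  inherited.  The group in (iv), acting trivially on the second summand
  of \( N \), is a subgroup of \( F \), and \eqref{double} is equivariant
  for it.
\end{proof}

\begin{remark}
  The piece of \( V\hkq_\zeta K \) with stabiliser conjugate to
  \( K_0 \) is an open subset of the regular part of a quotient of
  \( V^{K_0} \) by \( N_K(K_0)/K_0 \) (see \cite{DS}).  So each stratum
  of a singular quotient is also a totally geodesic hyperk\"ahler
  submanifold of the regular part of some quiver variety.  We do not
  claim that the ambient quiver variety is smooth when
  \( V\hkq_\zeta K \) is smooth.
\end{remark}

\begin{remark}
  The twistor space of \( V \) is the vector bundle
  \( V\otimes\cO(1) \) over \( \PP^1 \), and \( X \) induces an
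  injective holomorphic bundle map into \( M\otimes\cO(1) \) which
  preserves the real structures.  By \eqref{compatible} this descends to
  the twistor spaces of the quotients.  The resulting holomorphic map is
  \( \mathrm{id}\times\bar X \), so it is proper and injective, and it
  takes the real twistor line of each point to that of its image.
\end{remark}

\section{Examples and consequences}
\label{sec:examples}

The quivers produced by the proof are very large.  For particular
representations one can often solve (a) and (b) more economically.

\begin{example}
  If \( K \) is finite then \( \g=0 \), and we can take \( w(1)=1 \) and
  \( w(g)=0 \) for \( g\neq1 \).  Then
  \( P_\lambda=\dim W_\lambda/|K| \), and we recover the full McKay
  quiver used in \cite{Kr,SI}.
\end{example}

\begin{example}
  Let \( K \) be an orthogonal or symplectic group, acting on its
  defining representation \( N \).  Then \( w(g)=(1+g^{-1})/2 \)
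  satisfies \( w(g)(g-1)=(g-g^{-1})/2\in\g \).  It is positive, because
  the function \( g^{-1} \) corresponds in \eqref{PW} to a positive
  multiple of the projection onto the invariant line in
  \( N\otimes N^* \).  The quiver has vertices \( \C \) and
  \( N\cong N^* \), with one arrow in each direction.
\end{example}

\begin{example}
  Let \( K=\Un(1) \) act on \( \C^2 \) with coprime weights
  \( 0<p<q \).  We can take
  \begin{equation*}
    w_p(t)=\frac{1+t+\dots+t^{q-1}}q,\qquad
    w_q(t)=\frac{1+t+\dots+t^{p-1}}p .
  \end{equation*}
  The vertices are \( 0,\dots,p+q-1 \), each with a one-dimensional
  space.  The point \( (x_1,x_2) \) is sent to the representation with
  \( x_1/\sqrt q \) on every arrow \( j\to j+p \) and \( x_2/\sqrt p \)
  on every arrow \( j\to j+q \).  At the vertex \( j \), the sum of the
  squared norms of the incoming maps minus that of the outgoing maps is
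  \begin{equation*}
    \frac{\varepsilon_j}{pq}\bigl(p|x_1|^2+q|x_2|^2\bigr),
  \end{equation*}
  where \( \varepsilon_j \) is \( -1 \) for \( j<p \), \( 0 \) for
  \( p\leqslant j<q \) and \( 1 \) for \( j\geqslant q \).  Thus every
  moment map equation follows from the one for \( K \).  The underlying
  graph is a cycle of length \( p+q \), and at level zero both quotients
  are the Kleinian singularity of type \( A_{p+q-1} \).
\end{example}

At level zero a single vertex is enough.

\begin{corollary}
  Every cone \( V\hkq_0K \) is a closed subvariety of
  \begin{equation*}
    \Bigl\{(A_i,B_i)\in\mathfrak{gl}(m,\C)^{2l}:
    \sum_{i=1}^l[A_i,B_i]=0\Bigr\}\symp\GL(m,\C)
  \end{equation*}
  for some \( l \) and \( m \).  The embedding is induced by a
  quaternionic linear isometry which takes zeros of the hyperk\"ahler
  moment map to zeros of the hyperk\"ahler moment map.
\end{corollary}

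\begin{proof}
  Regard each arrow in Theorem~\ref{main} as a separate loop at the
  single space \( W \), extending the maps by zero.  The moment map for
  \( \Un(W) \) is then block diagonal, with blocks given by \( \mu_H \).
  The closed paths used in Lemma~\ref{invariants} become traces of words
  in the loops.
\end{proof}

Restricting to the zero section of \( T^*N \) gives a theorem about
K\"ahler quotients.  For rational parameters, the K\"ahler quotients of
\( R \) are King's moduli spaces of quiver representations \cite{Ki}.

\begin{corollary}
  \label{kahler}
  Let \( N \) be a non-zero faithful unitary representation of \( K \).
  There is an equivariant linear isometry \( X\colon N\to R \), to the
  representation space of a quiver, with the following properties.
  \begin{enumerate}
  \item Each K\"ahler quotient of \( N \) by \( K \) at an invariant
    level is mapped homeomorphically onto a closed subset of a K\"ahler
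    quotient of \( R \) by \( H \).  On the regular part the map is a
    holomorphic isometric embedding.
  \item \( \inf_{g\in G}\norm{gx}=\inf_{h\in H_\C}\norm{hX(x)} \) for
    all \( x\in N \).  In particular the null cone of \( N \) is the
    preimage of the null cone of \( R \).
  \item If \( K \) contains the unit scalars, then the quiver has no
    oriented cycles.
  \end{enumerate}
\end{corollary}

\begin{proof}
  The K\"ahler quotient of \( N \) at \( \zeta_\R \) is the image of the
  zero section in \( T^*N\hkq_{(\zeta_\R,0)}K \), and on the regular part
  it carries the induced metric.  This gives (i).  For (ii), a vector
  \( x_0 \) of least norm in \( \overline{Gx} \) is a zero of the moment
  map \cite{KN}.  Then \( X(x_0) \) is a zero of the moment map in
  \( \overline{H_\C X(x)} \), so it has least norm there.  In the
  situation of (iii) every arrow raises the weight of the scalars by
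  one.
\end{proof}

For example, every quotient of a projective space by a reductive group
acting linearly, with the metric induced by the Fubini--Study metric, is
embedded in this sense in a moduli space for an acyclic quiver.

\section{Hyperk\"ahler implosions}
\label{sec:implosion}

The universal implosion \( Q \) for \( \SU(m) \) is defined in
\cite{DKS1} as a hyperk\"ahler quotient of a vector space by
\( \prod_{j<m}\SU(j) \).  Theorem~\ref{main} therefore embeds \( Q \) in
a Nakajima quiver variety, equivariantly for \( \SU(m) \), its maximal
torus and \( \Sp(1) \).  The implosion \( (V\times Q)\hkq_0\SU(m) \) of a
quaternionic representation \( V \) is again a linear quotient, so it
too embeds in a quiver variety.

For other groups we use the following results of Crooks and Mayrand
\cite[Theorems A and E, and the discussion following Theorem~E]{CM}.  Let
\( K \) be simply connected and semisimple, with Iwasawa decomposition
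\( G=K\exp(\af)U \).  Fix an invariant bilinear form \( (\,,) \) on
\( \g \) which is negative definite on \( \kf \).  The universal
implosion contains \( T^*(G/U) \) as a dense open subset.  Its
hyperk\"ahler metric there is compatible with the canonical holomorphic
symplectic form, and is invariant under the circle rotating the fibres.
On the zero section it has K\"ahler potential
\begin{equation}
  \label{potential}
  \Phi(k\exp(h)U)=(\varrho^\vee,r),\qquad\text{where}\quad
  h=\tfrac12\sum_{\alpha>0}\alpha^\vee\log(\alpha^\vee,r).
\end{equation}
Here \( \varrho^\vee \) is half the sum of the positive coroots, and the
second equation has a unique solution \( r \) in the open positive
chamber of \( \af \).  For \( \SU(m) \) with the trace form,
\( T^*(G/U) \) lies in the regular part of \( Q \) and the metric is that
of \cite{DKS1}.  By the uniqueness theorem of Feix and Kaledin
\cite{Fe,Ka} and real analyticity, a metric on \( T^*(G/U) \) with these
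compatibility and invariance properties is determined by its restriction
to the zero section.

\begin{proposition}
  Let \( K=\Sp(n) \) and \( m=2n \), or \( K=\Spin(2n+1) \) and
  \( m=2n+1 \).  Give \( \g \) the trace form of \( \C^m \).  Then
  \( T^*(G/U) \) has a \( K \)-equivariant triholomorphic isometric
  immersion in the regular part of the implosion for \( \SU(m) \), and
  hence in the regular part of a Nakajima quiver variety.  For
  \( \Sp(n) \) this is an embedding.  For \( \Spin(2n+1) \) it is a
  double cover of an embedded copy of \( T^*(\SO(m,\C)/U) \).
\end{proposition}

\begin{proof}
  Let \( \theta \) be the involution of \( \SL(m,\C) \) defined by a
  skew or symmetric bilinear form with antidiagonal matrix and entries
  \( \pm1 \).  Its fixed group is the image \( G' \) of \( G \).  It
  preserves \( \SU(m) \), the trace form, the diagonal torus and the
  upper triangular unipotent group \( U_m \).  So it preserves the
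  potential \eqref{potential} for \( \SU(m) \), and by uniqueness its
  cotangent lift preserves the hyperk\"ahler structure.  The fixed set
  of this lift is thus a hyperk\"ahler submanifold.  It is the cotangent
  bundle of the fixed set of \( \theta \) in \( \SL(m,\C)/U_m \).  For
  any \( h_0\in\af \) the \( G' \)-orbit of \( \exp(-h_0)U_m \) is open
  in this fixed set, as one sees by comparing tangent spaces, and is
  isomorphic to \( G'/U \).  By uniqueness again, it is enough to choose
  \( h_0 \) so that the two potentials agree on \( G'/U \).

  Write the elements of \( \af \) as diagonal matrices with entries
  \( \pm x_1,\dots,\pm x_n \), and an entry \( 0 \) if \( m \) is odd.
  Every positive root \( \alpha \) of \( \SL(m,\C) \) restricts to a
  positive multiple of a positive root \( \beta \) of \( G \).  Two roots
  restrict to each \( x_i\pm x_j \), one restricts to each \( 2x_i \),
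  and if \( m \) is odd then two restrict to each \( x_i \).  In every
  case the sum of the coroots \( \alpha^\vee \) belonging to \( \beta \)
  is \( \beta^\vee \).  Hence the two groups have the same
  \( \varrho^\vee \), and for \( r \) in the positive chamber of
  \( \af \) we have
  \begin{equation*}
    \tfrac12\sum_{\alpha>0}\alpha^\vee\log(\alpha^\vee,r)
    =\tfrac12\sum_{\beta>0}\beta^\vee\log(\beta^\vee,r)-h_0
  \end{equation*}
  for a constant \( h_0 \).  This constant is \( \theta \)-invariant, so
  it lies in \( \af \).  With this choice the potentials agree, and we
  conclude by applying Theorem~\ref{main} to \( Q \).
\end{proof}

For these two series we thus obtain, on a dense open set and up to a
double cover, an embedding of the kind anticipated in
\cite[\S8]{DKS2}.  The argument does not apply to \( \Spin(2n) \) or to
the exceptional groups, and Theorem~\ref{main} does not apply directly
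because no description of their implosions as linear quotients is
available in general (see \cite[\S1.2]{CM}).  The theorem does show that
nothing is lost by restricting the search to unitary quivers: a
hyperk\"ahler subvariety of any linear quotient is a hyperk\"ahler
subvariety of a quiver variety.  It would be interesting to know whether
every universal implosion, and more generally every hyperk\"ahler cone
provided by \cite{Od}, is of this form.

\end{document}
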